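\documentclass[12pt]{amsart}
\usepackage{a4wide,bm,enumitem}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\let\wh\widehat
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[High-friction asymptotics for mixtures]{A short proof of the
high-friction asymptotics for Euler-Korteweg mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Euler-Korteweg equations for a mixture with strong interspecies friction
are considered. A theorem of Huo, J\"ungel, and Tzavaras bounds the distance
between their dissipative weak solutions and strong solutions of the
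first-order Chapman-Enskog system. A short, self-contained proof of this theorem
is given. A transported density and its gradient obey a linear differential
equation along particle paths, and the Korteweg stress can be written with the
matrix of that equation. The cancellation of the first-order terms then reduces
to the chain rule, and no relative stress has to be computed. The same estimate
yields the zeroth-order limit, a better rate for uniformly smooth
approximations, and an extension to nonconvex energies.
\end{abstract}

\maketitle


\section{Introduction}

When the constituents of a fluid mixture exert a strong drag on each other, they
move with nearly the same velocity, and their relative motion is described by
Maxwell-Stefan diffusion. For capillary and quantum fluids, this reduction was
justified by Huo, J\"ungel, and Tzavaras \cite[Theorem 7]{HJT19}. The purpose
of this note is to give a simpler proof of their theorem.

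The densities $\rho_i$ and velocities $v_i$ of the species $i=1,\ldots,n$ solve
\begin{align}
  \pa_t\rho_i + \diver(\rho_iv_i) &= 0, \label{1.mass} \\
  \pa_t(\rho_iv_i) + \diver(\rho_iv_i\otimes v_i) &= -\rho_i\na\mu_i + f_i,
  \qquad f_i = -\frac1\eps\sum_{j=1}^n b_{ij}\rho_i\rho_j(v_i-v_j),
  \label{1.mom}
\end{align}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega$ is the three-dimensional torus
and $\eps>0$. The chemical potentials $\mu_i$ are the variational derivatives
of $\int_\Omega F_i(\rho_i,\na\rho_i)dx$, with
$$
  F_i(\rho,q) = h_i(\rho) + \frac12\kappa_i(\rho)|q|^2.
$$
Constant capillarities $\kappa_i$ and the quantum case, in which $\kappa_i(\rho)$
is proportional to $1/\rho$, are the standard examples. The friction
coefficients are subject to the following hypothesis throughout.
\begin{itemize}
\item[\bf (N)] It holds that $b_{ij}=b_{ji}\ge0$, and for
$\rho_1,\ldots,\rho_n>0$, every solution $\xi\in\R^n$ to
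$\sum_j b_{ij}\rho_i\rho_j(\xi_i-\xi_j)=0$, $i=1,\ldots,n$, has equal entries.
\end{itemize}

The first-order Chapman-Enskog system involves densities $\wh\rho_i$, their sum
$\varrho$, the barycentric velocity $V$, and diffusional velocities $\wh u_i$.
With $\wh\mu_i$ denoting the chemical potential of $\wh\rho_i$, it reads
\begin{align}
  & \pa_t\wh\rho_i + \diver(\wh\rho_i\wh v_i) = 0, \qquad
  \wh v_i = V+\wh u_i, \qquad \sum_{j=1}^n\wh\rho_j\wh u_j=0, \label{1.CE1} \\
  & \pa_t(\varrho V) + \diver(\varrho V\otimes V)
  = -\sum_{j=1}^n\wh\rho_j\na\wh\mu_j, \label{1.CE2} \\
  & -\frac1\eps\sum_{j=1}^n b_{ij}\wh\rho_i\wh\rho_j(\wh u_i-\wh u_j)
  = d_i := \wh\rho_i\na\wh\mu_i
  - \frac{\wh\rho_i}{\varrho}\sum_{j=1}^n\wh\rho_j\na\wh\mu_j. \label{1.CE3}
\end{align}
The zeroth-order system consists of \eqref{1.CE1}-\eqref{1.CE2} with
$\wh u_i=0$. We suppress the dependence of the solutions on $\eps$ and measure
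their distance by
\begin{equation}\label{1.chi}
  \chi(t) = \int_\Omega\sum_{i=1}^n\bigg(\frac12\rho_i|v_i-\wh v_i|^2
  + (\rho_i-\wh\rho_i)^2
  + \frac{|\kappa_i(\rho_i)\na\rho_i-\kappa_i(\wh\rho_i)\na\wh\rho_i|^2}
  {2\kappa_i(\rho_i)}\bigg)(t)dx.
\end{equation}

Let us recall the earlier work. The relative entropy method goes back to
Dafermos \cite{Daf79} and DiPerna \cite{DiP79}, and it was applied to
relaxation limits in \cite{LaTz17,Tza05}. For one Euler-Korteweg fluid,
weak-strong stability was shown in \cite{DFM15} for constant capillarity and by
Giesselmann, Lattanzio, and Tzavaras \cite{GLT17} for variable capillarity.
The latter paper contains a brief formal derivation of the relative energy
identity and a much longer one for weak solutions. For smooth flows of mixtures
without capillarity, the Chapman-Enskog expansion was validated in
\cite{YaYo15,YYZ15}.

The proof in \cite{HJT19} builds on \cite{GLT17}. It derives an energy identity
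for the approximate solution, computes the second variation of the energy,
varies the identity that defines the Korteweg stress, and estimates three
relative stresses from explicit formulas. Heat-conducting mixtures were later
treated by the relative entropy method in \cite{GeTz23}. A second approach to
capillarity adds an evolution equation for a nonlinear drift velocity
\cite{BGL19}. Cianfarani Carnevale and Lattanzio \cite{CiLa22} used it for the
zeroth-order and diffusive limits of viscous mixtures.

We prove the following statements, with $C$ independent of $\eps$ and
$t\in[0,T]$.
\begin{enumerate}[label=\arabic*.]
\item The main theorem of \cite{HJT19}: For the first-order system,
$\chi(t)\le C(\chi(0)+\eps^2)$; see Theorem \ref{thm.CE}.
\item Its companion \cite[Theorem 11]{HJT19}: For the zeroth-order system,
$\chi(t)\le C(\chi(0)+\eps)$; see Theorem \ref{thm.zero}.
\item Two by-products: For uniformly smooth solutions to the first-order system,
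$\eps^2$ can be replaced by $\eps^3$ (Corollary \ref{coro}), and the convexity
assumptions on the energy can be dropped (Remark \ref{rem.convex}).
\end{enumerate}

Two points in the statement of \cite[Theorem 7]{HJT19} have to be made precise.
First, it is posed in $\R^3$, where its assumptions of finite mass and of a
positive lower bound for the densities exclude each other. We work on the torus
and treat $\R^3$ with positive far-field densities in Remark \ref{rem.space}.
Second, its proof uses three $\eps$-uniform bounds for the strong solution that
are not among the listed assumptions. We list exactly these bounds, as (H4) and
(H5) below, and derive them from uniform smoothness in Lemma \ref{lem.bounds}.

The idea is to regard $z=(\rho,\na\rho)$ as a single unknown. If a density is
transported by a velocity field, then $z$ solves a \emph{linear} equation
$\dot z=-Az$ along the particle paths. The stress, tested with that field, equals
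$g(z)=F'(z)\cdot Az-F(z)\diver\wh v$. By linearity, the tangent of $F$ at the
strong solution decreases at a rate given by the tangent of $g$, up to a term
caused by the difference of the velocities (Lemma \ref{lem.tangent}). Hence only
the Taylor remainder of $g$ survives in the relative energy balance, and
quadratic growth is enough to bound it. This replaces all four computations
listed above and requires no change of unknowns.

The relative energy and the inequality it satisfies are those of
\cite{GLT17,HJT19}; our contribution is the way of deriving and estimating that
inequality. The differentiated mass balance is a classical tool in the
constitutive theory of Korteweg fluids \cite{DuSe85,SHM19}. The use of arbitrary
comparison states and the separate treatment of nearby and distant states are
familiar from \cite{FJN12}. No result from these papers is used in the proofs.

Section \ref{sec.CE} contains the complete proof of the main theorem. The
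zeroth-order limit and the by-products are the subject of section \ref{sec.zero}.


\section{Validity of the Chapman-Enskog approximation}\label{sec.CE}

Every equation or inequality containing $d/dt$ is meant after integration over
$(0,t)$, for all $t\in[0,T]$. The Taylor remainder of a function $G$ is
$$
  G(z|\wh z) = G(z)-G(\wh z)-G'(\wh z)\cdot(z-\wh z),
$$
and $a\simeq b$ means that $a/C\le b\le Ca$.

\subsection{Preliminaries}

This subsection concerns one species, whose index is omitted. We assume that
$h,\kappa\in C^3(0,\infty)$ and $\kappa>0$. For a scalar function $\sigma$ and a
function $p=(p_0,p_1)$ with values in $\R\times\R^3$, set
$$
  J\sigma=(\sigma,\na\sigma), \qquad J^*p=p_0-\diver p_1.
$$
These operators are adjoint, and $\mu=J^*F'(z)$ for $z=J\rho$. For a vector
field $\phi$, the product rule gives
\begin{equation}\label{2.A}
  J\diver(\sigma\phi) = \phi\cdot\na J\sigma + A_\phi J\sigma, \qquad
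  A_\phi = \begin{pmatrix} \diver\phi & 0 \\
  \na\diver\phi & \na\phi+(\diver\phi){\mathbb I}\end{pmatrix}\in\R^{4\times4},
\end{equation}
where $(\na\phi)_{k\ell}=\pa_k\phi_\ell$. By density, this holds in the sense of
distributions whenever $\sigma\in H^1(\Omega)$ and $\phi$, $A_\phi$ are bounded.
For smooth $\rho$, it yields the weak form of the force:
\begin{align}
  & -\int_\Omega\rho\na\mu\cdot\phi\,dx
  = \int_\Omega F'(z)\cdot J\diver(\rho\phi)dx
  = \int_\Omega g^\phi(z)dx, \nonumber \\
  & \mbox{where}\quad g^\phi(z) := F'(z)\cdot A_\phi z - F(z)\diver\phi.
  \label{2.g}
\end{align}
Written out for $z=(\rho,q)$, this is the stress term of \cite{GLT17,HJT19},
\begin{equation}\label{2.g2}
  g^\phi(z) = (\rho F_\rho+q\cdot F_q-F)\diver\phi
  + \rho F_q\cdot\na\diver\phi + (q\otimes F_q):\na\phi.
\end{equation}

We call $(\wh\rho,\wh v)$ a \emph{regular state} if $\inf\wh\rho>0$, the
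functions $\wh z=J\wh\rho$ and $\wh v$ are Lipschitz continuous in $\Omega_T$,
the functions $\na\diver\wh v$ and $\na\wh\mu$ are bounded, and
$\pa_t\wh\rho+\diver(\wh\rho\,\wh v)=0$. The next lemma is the core of the proof.

\begin{lemma}[Transport of the tangent energy]\label{lem.tangent}
Let $(\wh\rho,\wh v)$ be a regular state, and let
$\rho\in C^0([0,T];L^1(\Omega))\cap L^\infty(0,T;H^1(\Omega))$ be a weak solution
to $\pa_t\rho+\diver(\rho v)=0$ with $\rho v\in L^2(\Omega_T)$. Set
$y=J(\rho-\wh\rho)$, $w=v-\wh v$, and $g=g^{\wh v}$. Then
\begin{equation}\label{2.tangent}
  \frac{d}{dt}\int_\Omega\big(F(\wh z)+F'(\wh z)\cdot y\big)dx
  = \int_\Omega\big(\rho w\cdot\na\wh\mu - g(\wh z)-g'(\wh z)\cdot y\big)dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=A_{\wh v}$ and $D=\pa_t+\wh v\cdot\na$. Applying $J$ to the equation for
$\wh\rho$ and using \eqref{2.A}, we find that $D\wh z=-A\wh z$ almost
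everywhere. Therefore,
$$
  \frac{d}{dt}\int_\Omega F(\wh z)dx
  = \int_\Omega\big(F'(\wh z)\cdot D\wh z+F(\wh z)\diver\wh v\big)dx
  = -\int_\Omega g(\wh z)dx.
$$
The difference $\sigma=\rho-\wh\rho$ solves
$\pa_t\sigma+\diver(\sigma\wh v)=-\diver(\rho w)$. We test this equation with
$J^*p$ for smooth $p$ and use \eqref{2.A} again:
$$
  \frac{d}{dt}\int_\Omega p\cdot y\,dx
  = \int_\Omega\big(Dp\cdot y - p\cdot Ay + (p\cdot y)\diver\wh v
  + \rho w\cdot\na J^*p\big)dx.
$$
Since $y,\rho w\in L^2(\Omega_T)$ and mollification (after even reflection in
time) commutes with $\na J^*$, this identity extends to every Lipschitz
continuous $p$ with $\na J^*p\in L^2(\Omega_T)$. We choose $p=F'(\wh z)$. Then
$J^*p=\wh\mu$ and $Dp=-F''(\wh z)A\wh z$, so the first three terms are
$$
  -F''(\wh z)y\cdot A\wh z - F'(\wh z)\cdot Ay + (F'(\wh z)\cdot y)\diver\wh v.
$$
By \eqref{2.g}, this equals $-g'(\wh z)\cdot y$.
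\end{proof}

\begin{lemma}[Taylor remainders]\label{lem.taylor}
Let $z=(\rho,q)$ and $\wh z=(\wh\rho,\wh q)$ satisfy
$0<k\le\rho,\wh\rho\le K$ and $|\wh q|\le M$. Then, with constants depending only
on $k$, $K$, $M$, and $F$,
\begin{equation}\label{2.rem}
  |g^\phi(z|\wh z)|\le C|A_\phi|\,|z-\wh z|^2, \qquad
  |z-\wh z|^2\simeq(\rho-\wh\rho)^2
  + \frac{|\kappa(\rho)q-\kappa(\wh\rho)\wh q|^2}{2\kappa(\rho)}.
\end{equation}
If $h''>0$ and $-1/\kappa$ is convex, then also $F(z|\wh z)\simeq|z-\wh z|^2$.
\end{lemma}

\begin{proof}
For $|z-\wh z|\le1$, the first bound is Taylor's theorem on the compact convex set
$[k,K]\times\{|q|\le M+1\}$. For $|z-\wh z|\ge1$, it holds separately for each
of the three terms in $g^\phi(z|\wh z)$, because
$|g^\phi(z)|\le C|A_\phi|(1+|q|^2)$ by \eqref{2.g2}. The second relation follows
from $\kappa(\rho)q-\kappa(\wh\rho)\wh q=\kappa(\rho)(q-\wh q)+O(|\rho-\wh\rho|)$.
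Finally, we complete the square in $q$, as in \cite{HJT19}:
\begin{equation}\label{2.square}
  F(z|\wh z) = \frac{|\kappa(\rho)q-\kappa(\wh\rho)\wh q|^2}{2\kappa(\rho)}
  + h(\rho|\wh\rho)
  + \frac12\kappa(\wh\rho)^2|\wh q|^2\Big(-\frac1\kappa\Big)(\rho|\wh\rho).
\end{equation}
Under the convexity assumptions, the sum of the last two terms is comparable to
$(\rho-\wh\rho)^2$.
\end{proof}


\subsection{Relative energy estimate}

We return to the mixture and write $z_i=J\rho_i$ and $\wh z_i=J\wh\rho_i$.

\begin{definition}[Dissipative weak solution]
We call $(\rho_i,v_i)_{i=1}^n$ a {\em dissipative weak solution} to
\eqref{1.mass}-\eqref{1.mom} if $\rho_i\ge0$, the functions $\rho_i$ and
$\rho_iv_i$ belong to $C^0([0,T];L^1(\Omega))$, the energy
$\E_{\rm tot}=\int_\Omega\sum_i(\frac12\rho_i|v_i|^2+F_i(z_i))dx$ is bounded on
$[0,T]$, and for all smooth $\psi$ and $\phi$,
\begin{align}
  \frac{d}{dt}\int_\Omega\rho_i\psi\,dx
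  &= \int_\Omega\rho_i(\pa_t\psi+v_i\cdot\na\psi)dx, \label{2.w1} \\
  \frac{d}{dt}\int_\Omega\rho_iv_i\cdot\phi\,dx
  &= \int_\Omega\big(\rho_iv_i\cdot(\pa_t\phi+v_i\cdot\na\phi)
  + g_i^\phi(z_i) + f_i\cdot\phi\big)dx, \label{2.w2} \\
  \frac{d\E_{\rm tot}}{dt} &\le \int_\Omega\sum_{i=1}^n f_i\cdot v_i\,dx
  = -\frac{1}{2\eps}\int_\Omega\sum_{i,j=1}^n b_{ij}\rho_i\rho_j|v_i-v_j|^2dx.
  \label{2.w3}
\end{align}
\end{definition}

By \eqref{2.g2} and a cut-off in time, every dissipative weak solution in the
sense of \cite[Definition 1]{HJT19} has these properties. We compare it with
regular states $(\wh\rho_i,\wh v_i)$ under the following assumptions, in which
$\alpha,k,K,M>0$ do not depend on $\eps$.
\begin{enumerate}[label=\bf (H\arabic*)]
\item $h_i,\kappa_i\in C^3(0,\infty)$ satisfy $h_i''\ge\alpha$, $\kappa_i>0$, and
$\kappa_i\kappa_i''\ge2(\kappa_i')^2$. (The last condition says that
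$-1/\kappa_i$ is convex.)
\item $k\le\rho_i,\wh\rho_i\le K$ in $\Omega_T$.
\item $|\na\wh v_i|+|\na\diver\wh v_i|\le M$ in $\Omega_T$.
\item $|\na\wh\rho_i|\le M$ and $|\wh v_i-\wh v_j|\le M\eps$ in $\Omega_T$.
\end{enumerate}

Set $\sigma_i=\rho_i-\wh\rho_i$ and $w_i=v_i-\wh v_i$. The relative energy and
the relative dissipation are
$$
  \HH = \int_\Omega\sum_{i=1}^n\Big(\frac12\rho_i|w_i|^2+F_i(z_i|\wh z_i)\Big)dx,
  \qquad B = \frac12\sum_{i,j=1}^n b_{ij}\rho_i\rho_j|w_i-w_j|^2.
$$
Lemma \ref{lem.taylor} shows that $\HH\simeq\chi$. The comparison state fails to
solve \eqref{1.mom} by $\wh\rho_ie_i$, where
\begin{equation}\label{2.e}
  e_i = a_i + \frac1\eps\sum_{j=1}^n b_{ij}\wh\rho_j(\wh v_i-\wh v_j), \qquad
  a_i = \pa_t\wh v_i+\wh v_i\cdot\na\wh v_i+\na\wh\mu_i.
\end{equation}

\begin{proposition}[Relative energy estimate]\label{prop.rel}
Let a dissipative weak solution and regular states $(\wh\rho_i,\wh v_i)$ satisfy
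{\rm (H1)-(H4)}. Then, with $C$ independent of $\eps$,
\begin{equation}\label{2.rel}
  \frac{d\HH}{dt} + \frac1\eps\int_\Omega B\,dx
  \le C\chi - \int_\Omega\sum_{i=1}^n\rho_iw_i\cdot e_i\,dx.
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: Energy balance.}
By (H2) and the energy bound, $z_i,v_i\in L^\infty(0,T;L^2(\Omega))$. Thus Lemma
\ref{lem.tangent} applies. Moreover, mollification and dominated convergence
allow us to take $\phi=\wh v_i$ in \eqref{2.w2} and $\psi=\frac12|\wh v_i|^2$ in
\eqref{2.w1}. With $g_i=g_i^{\wh v_i}$, the difference of the two equations is
$$
  \frac{d}{dt}\int_\Omega\rho_i\Big(v_i\cdot\wh v_i-\frac12|\wh v_i|^2\Big)dx
  = \int_\Omega\big(\rho_iw_i\cdot(\pa_t\wh v_i+v_i\cdot\na\wh v_i)
  + g_i(z_i) + f_i\cdot\wh v_i\big)dx.
$$
Subtracting this identity and \eqref{2.tangent}, for every $i$, from
\eqref{2.w3} gives
$$
  \frac{d\HH}{dt} \le \int_\Omega\sum_{i=1}^n\big(w_i\cdot(f_i-\rho_ia_i)
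  - \rho_iw_i\cdot(w_i\cdot\na\wh v_i) - g_i(z_i|\wh z_i)\big)dx.
$$
The last two terms contribute at most $C\chi$, by (H3) and \eqref{2.rem}.

{\em Step 2: Friction.}
We insert $v_i=w_i+\wh v_i$ into $f_i$ and use \eqref{2.e}:
$$
  f_i-\rho_ia_i = -\rho_ie_i
  - \frac1\eps\sum_{j=1}^n b_{ij}\rho_i\rho_j(w_i-w_j)
  - \sum_{j=1}^n b_{ij}\rho_i\sigma_j\frac{\wh v_i-\wh v_j}{\eps}.
$$
After multiplication by $w_i$ and summation over $i$, the second term becomes
$-B/\eps$, since $b_{ij}=b_{ji}$. By (H4), the third one is bounded by
$C\sum_{i,j}|\sigma_j||w_i|$, whose integral is at most $C\chi$.
\end{proof}


\subsection{Convergence to the first-order system}

By a \emph{strong solution} we mean a solution, almost everywhere, for which all
$(\wh\rho_i,\wh v_i)$ are regular states. Let us compute its residual. Summation
of \eqref{1.CE1} gives $\pa_t\varrho+\diver(\varrho V)=0$. Hence \eqref{1.CE3} and
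\eqref{1.CE2} show that
$$
  \na\wh\mu_i+\frac1\eps\sum_{j=1}^n b_{ij}\wh\rho_j(\wh v_i-\wh v_j)
  = \frac1\varrho\sum_{j=1}^n\wh\rho_j\na\wh\mu_j = -(\pa_tV+V\cdot\na V),
$$
and \eqref{2.e} becomes
\begin{equation}\label{2.eCE}
  e_i = (\pa_t+\wh v_i\cdot\na)\wh v_i-(\pa_t+V\cdot\na)V
  = \pa_t\wh u_i+V\cdot\na\wh u_i+\wh u_i\cdot\na\wh v_i.
\end{equation}
Each term on the right contains $\wh u_i$, which is of order $\eps$. The bound
that we need is
\begin{enumerate}[label=\bf (H\arabic*),start=5]
\item $\|e_i\|_{L^2(\Omega_T)}\le M\eps$.
\end{enumerate}

Hypotheses (H1)-(H3) are the assumptions (A2)-(A5) of \cite{HJT19}; the uniform
mass and energy bound (A1) is not needed. The three bounds in (H4) and (H5) are
the ones used in the proof of \cite[Theorem 7]{HJT19} to estimate the terms
called $J_2$, $J_4$, and $J_3$, respectively; the remainder $\wh R_i^\eps$ of
that paper is $\wh\rho_ie_i$. They hold whenever the strong solutions are smooth
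uniformly in $\eps$.

\begin{lemma}[Uniformly smooth solutions]\label{lem.bounds}
Let strong solutions to \eqref{1.CE1}-\eqref{1.CE3} satisfy
$k\le\wh\rho_i\le K$ and {\rm (H3)}, and let $\wh\rho_i$, $V$, $\na\wh\mu_i$ be
bounded in $W^{1,\infty}(\Omega_T)$ uniformly in $\eps$. Then
$\|\wh u_i\|_{W^{1,\infty}(\Omega_T)}+\|e_i\|_{L^\infty(\Omega_T)}\le C\eps$.
In particular, {\rm (H4)} and {\rm (H5)} hold for some $M$.
\end{lemma}

\begin{proof}
For $\bm r\in[k,K]^n$, define the matrix $L(\bm r)$ by
$$
  (L(\bm r)\xi)_i=\sum_{j=1}^n b_{ij}r_ir_j(\xi_i-\xi_j)+r_i\sum_{j=1}^n r_j\xi_j.
$$
If $L(\bm r)\xi=0$, summation over $i$ gives $\sum_jr_j\xi_j=0$, and then (N)
gives $\xi=0$. So $L^{-1}$ exists and is smooth on $[k,K]^n$. By \eqref{1.CE1}
and \eqref{1.CE3}, we have
$\wh u_i=-\eps\sum_j(L^{-1})_{ij}(\wh\rho_1,\ldots,\wh\rho_n)d_j$, and the sum is
uniformly bounded in $W^{1,\infty}(\Omega_T)$. The bound for $e_i$ follows from
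\eqref{2.eCE}.
\end{proof}

\begin{theorem}[Huo, J\"ungel, and Tzavaras]\label{thm.CE}
For $\eps>0$, let $(\rho_i,v_i)_{i=1}^n$ be a dissipative weak solution to
\eqref{1.mass}-\eqref{1.mom}, let $(\wh\rho_i,\wh v_i)_{i=1}^n$ be a strong
solution to \eqref{1.CE1}-\eqref{1.CE3}, and let {\rm (H1)-(H5)} hold. Then there
is a constant $C>0$, independent of $\eps$, such that the function \eqref{1.chi}
satisfies
$$
  \chi(t)\le C(\chi(0)+\eps^2), \quad t\in[0,T].
$$
Consequently, $\sup_{0<t<T}\chi(t)\to0$ as $\eps\to0$ whenever $\chi(0)\to0$.
\end{theorem}

\begin{proof}
We use $B\ge0$, $\chi\simeq\HH$, and
$|\rho_iw_i\cdot e_i|\le\frac12\rho_i|w_i|^2+\frac K2|e_i|^2$ in \eqref{2.rel}.
Together with (H5), this gives
$$
  \HH(t)\le\HH(0)+C\int_0^t\HH(s)ds+C\eps^2,
$$
and Gronwall's lemma concludes the proof.
\end{proof}


\section{Validity of the zeroth-order limit and extensions}\label{sec.zero}

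So far, the dissipation $B$ has been discarded. It can absorb the part of the
residual that carries no net force, as in \cite{Tza05} and in the proof of
\cite[Theorem 11]{HJT19}.

\begin{proposition}[Use of the dissipation]\label{prop.diss}
In the setting of Proposition \ref{prop.rel}, let $|e_i|\le M$ in $\Omega_T$.
Then, for $t\in[0,T]$,
$$
  \chi(t)\le C\bigg(\chi(0)+\eps\sum_{i=1}^n\|e_i\|_{L^2(\Omega_T)}^2
  + \Big\|\sum_{i=1}^n\wh\rho_ie_i\Big\|_{L^2(\Omega_T)}^2\bigg).
$$
\end{proposition}

\begin{proof}
Join $i$ and $j$ by an edge if $b_{ij}>0$. The indicator vector of a connected
component solves the linear system in (N), so this graph is connected. Summing
along a path from $1$ to $i$ yields $|w_i-w_1|^2\le CB$. We decompose
$$
  \sum_{i=1}^n\rho_iw_i\cdot e_i = \sum_{i=1}^n\sigma_iw_i\cdot e_i
  + \sum_{i=1}^n\wh\rho_i(w_i-w_1)\cdot e_i + w_1\cdot\sum_{i=1}^n\wh\rho_ie_i.
$$
By Young's inequality, the modulus of this expression is at most
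$$
  \frac B\eps + C\sum_{i=1}^n\big(\sigma_i^2+|w_i|^2+\eps|e_i|^2\big)
  + \Big|\sum_{i=1}^n\wh\rho_ie_i\Big|^2.
$$
We insert this bound into \eqref{2.rel} and apply Gronwall's lemma.
\end{proof}

\begin{theorem}[Zeroth-order limit; Huo, J\"ungel, and Tzavaras]\label{thm.zero}
Fix a strong solution to \eqref{1.CE1}-\eqref{1.CE2} with $\wh u_i=0$. For
$\eps>0$, let $(\rho_i,v_i)_{i=1}^n$ be a dissipative weak solution to
\eqref{1.mass}-\eqref{1.mom}, and let {\rm (H1)} and {\rm (H2)} hold. Then
$\chi(t)\le C(\chi(0)+\eps)$ for $t\in[0,T]$, with $C$ independent of $\eps$.
\end{theorem}

\begin{proof}
The strong solution does not depend on $\eps$ and has $\wh v_i=V$, so (H3) and
(H4) hold. The residuals $e_i=\pa_tV+V\cdot\na V+\na\wh\mu_i$ are bounded, and
$\sum_i\wh\rho_ie_i=0$ by \eqref{1.CE2}. Proposition \ref{prop.diss} gives the
claim.
\end{proof}

\begin{corollary}[Improved rate]\label{coro}
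If the strong solutions in Theorem \ref{thm.CE} satisfy the assumptions of Lemma
\ref{lem.bounds}, then $\chi(t)\le C(\chi(0)+\eps^3)$ for $t\in[0,T]$ and
$0<\eps\le1$.
\end{corollary}

\begin{proof}
The first expression in \eqref{2.eCE} and equations \eqref{1.CE1} give
$$
  \sum_{i=1}^n\wh\rho_ie_i
  = \diver\bigg(\sum_{i=1}^n\wh\rho_i\wh v_i\otimes\wh v_i-\varrho V\otimes V\bigg)
  = \diver\sum_{i=1}^n\wh\rho_i\wh u_i\otimes\wh u_i.
$$
By Lemma \ref{lem.bounds}, this is $O(\eps^2)$, while $e_i=O(\eps)$. We conclude
with Proposition \ref{prop.diss}.
\end{proof}

\begin{remark}[Nonconvex energies]\label{rem.convex}\rm
All results remain valid if (H1) is reduced to $h_i,\kappa_i\in C^3(0,\infty)$
and $\kappa_i>0$. Indeed, convexity was used only for $\HH\simeq\chi$ and did not
enter the proof of \eqref{2.rel}. Let $S=\sum_i\int_\Omega\sigma_i^2dx$. By
\eqref{2.square}, $|\HH-\chi|\le CS$, so that $\HH+\lambda S\simeq\chi$ for a
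large constant $\lambda$. Since $\sigma_i\in L^2(0,T;H^1(\Omega))$ and
$\pa_t\sigma_i\in L^2(0,T;H^{-1}(\Omega))$, we may test the equation for
$\sigma_i$ with $\sigma_i$:
$$
  \frac{dS}{dt} = \int_\Omega\sum_{i=1}^n
  \big(2\rho_iw_i\cdot\na\sigma_i-\sigma_i^2\diver\wh v_i\big)dx \le C\chi.
$$
Thus $\HH+\lambda S$ also satisfies \eqref{2.rel} and can replace $\HH$. The
idea that capillarity compensates for a nonconvex $h$ is taken from
\cite{GLT17,GiTz17}; see \cite{CiGi25} for a class of variable capillarities.
\end{remark}

\begin{remark}[Whole space]\label{rem.space}\rm
Let $\Omega=\R^3$, and fix far-field states $z_i^*=(\rho_i^*,0)$ with
$\rho_i^*\in[k,K]$. We replace $h_i$ by $h_i(\cdot|\rho_i^*)$, which does not
change the equations. For weak solutions, we use compactly supported test
functions, require time continuity in $L^1_{\rm loc}(\R^3)$, and assume that
$z_i-z_i^*$ and $v_i$ are bounded in $L^2(\R^3)$ on $[0,T]$. For regular states,
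we require in addition
$$
  \wh z_i-z_i^*,\ \wh v_i\in H^1(\Omega_T), \qquad
  \na\diver\wh v_i,\ \na\wh\mu_i\in L^2(\Omega_T).
$$
Since $|g_i^\phi(z)|\le C|A_\phi|(|z-z_i^*|+|z-z_i^*|^2)$, all integrals in Lemma
\ref{lem.tangent} and Proposition \ref{prop.rel} converge. We multiply the test
functions $\wh v_i$, $\frac12|\wh v_i|^2$, and $F_i'(\wh z_i)$ by $\zeta(x/R)$,
where $\zeta\in C_0^\infty(\R^3)$ equals one near the origin. The terms
containing derivatives of $\zeta$ are $O(1/R)$, and the others converge as
$R\to\infty$ by dominated convergence. Hence \eqref{2.rel} holds, and Theorems
\ref{thm.CE} and \ref{thm.zero} follow as before.
\end{remark}


\end{document}
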